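\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\BP}{\mathcal{B}}
\newcommand{\BPQ}{\mathcal{QB}}
\newcommand{\QB}{\mathrm{QB}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
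\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\title[Degenerations with unequal parameters]{Degenerations of nonsymmetric Macdonald-Koornwinder polynomials with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every affine root system, exactly which degenerations of $q$ and the Hecke parameters leave all nonsymmetric Macdonald-Koornwinder polynomials finite. Each such limit is given by an explicit alcove path formula. When $q$ is fixed, the paths are governed by a weighted quantum Bruhat graph. This removes the equal-parameter hypothesis from the formulas of Orr and Shimozono at $t\to0$ and $t\to\infty$, and extends their positivity theorem to three-parameter families of Koornwinder limits. Finally, we prove the conjecture of Cherednik and Feigin on the extremal coefficients at $t\to\infty$ for all untwisted types.
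\end{abstract}

\maketitle

\section{Introduction}

\subsection{Unequal parameters}
The nonsymmetric Macdonald-Koornwinder polynomials $E_\la(X;q;v_\bullet)$ depend on $q$ and on as many as five Hecke parameters. Starting from the Ram-Yip formula \cite{RY}, Orr and Shimozono \cite{OS} computed their limits when all Hecke parameters equal one variable $v$ that tends to $0$ or $\infty$. The answer is a sum over alcove paths that follow the quantum Bruhat graph \cite{BFP} forwards or backwards, extending a formula of Lenart \cite{Len}. They also computed the limit $v\to0$ for the two Koornwinder specializations that give $A_{2n}^{(2)}$ and its dual.

We allow each parameter to tend to zero, to infinity, or to a finite value, at its own rate. Put $a_i=v_{\al_i}v_{2\al_i}$ and $b_i=v_{\al_i}/v_{2\al_i}$ for each affine node $i$, and
\begin{align}\label{E:P}
\PP=\{q,\ qa_0,\ qb_0\}\cup\{a_i,\ b_i\mid i\ne0\}.
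\end{align}
In the Koornwinder case these are essentially $q$, $t$, and the four Askey-Wilson parameters. Our main result, Theorem \ref{T:main}, says that \emph{all $E_\la$ have a limit if and only if either all elements of $\PP$ stay finite or all their inverses stay finite}. In both cases the limit may be taken fold by fold in the Ram-Yip formula. When $q$ is fixed, the surviving paths lie in a weighted quantum Bruhat graph (Corollaries \ref{C:zero} and \ref{C:infinity}). The limits $v\to0,\infty$ and $q\to0,\infty$ of \cite{OS} are special cases. For the Koornwinder polynomials we obtain positivity with three free parameters (Corollary \ref{C:positive}).

Several unequal-parameter limits have been studied before. Ion \cite{Ion} treats $q\to0,\infty$, Venkateswaran \cite{Ven} treats the Koornwinder polynomials at $q\to0$, and van Diejen and Emsiz \cite{vDE} treat the symmetric Koornwinder polynomials at $t\to0$. An unprinted remark in the source file of \cite{OS} observes that the formula there persists when the parameters tend to zero independently with $v_{\al_i}/v_{2\al_i}\to1$. Alcove path formulas for Koornwinder polynomials are also developed in \cite{CGR} \cite{YY}. Our proof that the limits exist refines the order computation in \cite[\S4]{OS}. The converse adapts two known ideas: testing a limit by the valuation of a norm, as in \cite{vdBR}, and the product form of large degree asymptotics, as in \cite{vD}. We keep $q$ transcendental over the Hecke parameters, and we do not consider limits that rescale $X$.

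The limit $t\to\infty$ was motivated by a conjecture of Cherednik and Orr \cite{CO} relating it to the PBW filtration. Cherednik and Feigin \cite{CF} proved the extremal part of this relation in the classical types and $G_2$, and conjectured it for all untwisted types. Section \ref{S:PBW} proves their conjecture. We do not settle the full conjecture of \cite{CO}.

\section{DAHA}
We use the conventions of \cite{OS}, with the numbering of its arXiv version. The facts recalled in \S\S\ref{SS:data}--\ref{SS:module} are in \cite[\S2]{OS} and \cite[Ch.~3]{Che}.

\subsection{Double affine data}\label{SS:data}
Let $(X,Y)$ be a double affine datum, with affine root data $\tX,\tY$, node set $I=I_0\cup\{0\}$, and finite Weyl group $W_0$. Thus $W(\tX)=Y\rtimes W_0$ and $W(\tY)=X\rtimes W_0$. Let $S^X,S^Y\subset I$ be the sets of doubled nodes.

The set $S^X$ is nonempty only if $X$ is the root lattice $Q(B_n)$, where we allow $B_1=A_1$ and $B_2=C_2$. Its only finite node is then the short one. The same holds for $Y$. If $S^Y=\emptyset$, then $\al_0^X$ is $W(\tX)$-conjugate to a finite simple root. If $S^Y\ne\emptyset$ and $0\in S^X$, then $(X,Y)$ is the \emph{Koornwinder datum} $(Q(B_n),Q(B_n))$. For this datum a real root of $\tY$ has odd $\de$-coefficient exactly when it is conjugate to $\al_0^Y$.

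\subsection{Hecke parameters}\label{SS:parameters}
The parameters $v_{\al_i},v_{2\al_i}$ of $\tX$ are nonzero elements of a field $\K$, with $v_{2\al_i}=v_{\al_i}$ for $i\notin S^X$. For $i\in I$ write
\begin{align*}
v_i=v_{\al_i},\qquad a_i=v_{\al_i}v_{2\al_i},\qquad b_i=v_{\al_i}/v_{2\al_i},\qquad t_i=v_i^2=a_ib_i.
\end{align*}
For $i\in I_0$, let $v_i'=v_0$ if $i\in S^Y$ and $v_i'=v_i$ otherwise. Fix a node $s\in I_0$ with $\al_s^X$ short. The classical part of $\al_0^Y$ is $W_0$-conjugate to $\al_s^Y$, so $0\in S^Y$ if and only if $s\in S^Y$. The dual parameters are
\begin{align}\label{E:dual}
(v_{\al_i^Y},v_{2\al_i^Y})=
\begin{cases}
(v_i,v_i')&\text{if $i\in I_0$}\\
(v_{2\al_s},v_{2\al_0})&\text{if $i=0\in S^Y$}\\
(v_{2\al_s},v_{2\al_s})&\text{if $i=0\notin S^Y$.}
\end{cases}
\end{align}
For a finite root $\ga=\sum_j n_j\al_j^Y$ in $W_0\al_i^Y$, define
\begin{align*}
v_\ga=v_i,\quad v_\ga'=v_i',\quad t_\ga=v_i^2,\quad t'_\ga=(v_i')^2,\quad
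\xi(\ga)=\prod_{j\in I_0}(v_jv_j')^{n_j}.
\end{align*}
For $w\in W_0$, let $v_w$ be the product of the $v_i$ along a reduced word for $w$.

\subsection{Polynomial module}\label{SS:module}
The DAHA acts on $\K(q)[X]$, after adjoining a root of $q=X^\de$ if necessary. Translations act by $t_\nu X^\la=q^{-(\nu,\la)}X^\la$, and
\begin{align}\label{E:T}
T_i=v_i+v_i^{-1}\,\frac{(1-a_iX^{\al_i})(1+b_iX^{\al_i})}{1-X^{2\al_i}}\,(s_i-1)\qquad\text{for $i\in I$.}
\end{align}
For dominant $\nu\in Y$ one has $Y^\nu=T_{t_\nu}$. The generator $\bo$ satisfies $Y^{\ga-d\de}\bo=q^d\xi(\ga)\bo$.

The intertwiner $\psi_i$ differs from each of $(T_i^Y)^{\pm1}$ by a rational function of $Y$, and $\psi_iY^\mu=Y^{s_i\mu}\psi_i$. With $y=Y^{-\al_i^Y}$, $a=v_{\al_i^Y}v_{2\al_i^Y}$, and $b=v_{\al_i^Y}/v_{2\al_i^Y}$, the quadratic relation gives
\begin{align}\label{E:square}
\psi_i^2=\frac{(1-ay)(1-a^{-1}y)}{1-y^2}\cdot\frac{(1+by)(1+b^{-1}y)}{1-y^2}.
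\end{align}

Write $w=t_{\wt(w)}\dir(w)$ for $w\in W(\tY)$, and let $m_\la$ be the shortest element of $t_\la W_0$. For $u\in W_0$ and $\la\in X$ define
\begin{align*}
E_\la^u=v_{\dir(um_\la)}^{-1}\,T_u\,\psi_{m_\la}\bo,\qquad E_\la=E_\la^{\id}.
\end{align*}
The $E_\la$ are unitriangular in the monomials, for a partial order with finitely many elements below each weight. The support of $E_\la$ lies in $\la+Q^X$ and in the convex hull of $W_0\la$. Moreover $Y^\nu E_\la=q^{-(\nu,\la)}\chi E_\la$, where for regular $\la$ the scalar $\chi\in\K^\times$ depends only on $\nu$ and the chamber of $\la$.

\subsection{Degenerations}
A \emph{degeneration} is a valuation $\ord:\K\to\R\cup\{\infty\}$, possibly trivial, together with a real number $\kappa$. We extend the valuation to $\K(q)$ by
\begin{align}\label{E:Gauss}
\ord\Big(\sum_j c_jq^j\Big)=\min_j\,(\ord c_j+j\kappa)\qquad\text{for $c_j\in\K$.}
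\end{align}
Let $\OO\subset\K(q)$ be the valuation ring. A polynomial in $X$ \emph{has a limit} if its coefficients lie in $\OO$. The limit is its reduction modulo the maximal ideal.

For example, the parameters may be Laurent series in a variable $v\to0$, with $q$ replaced by $qv^\kappa$. The case $\kappa=0$ means that $q$ is fixed. The trivial valuation on $\K$ with $\kappa=\pm1$ gives $q^{\pm1}\to0$.

\section{Ram-Yip formula}
We regroup the Ram-Yip formula so that each fold contributes a factor that is regular in the parameters \eqref{E:P}.

\subsection{Alcove paths}\label{SS:paths}
Fix $u\in W_0$, $\la\in X$, and a reduced expression $m_\la=\pi s_{i_1}\dotsm s_{i_\ell}$. Let
\begin{align*}
\be_j=s_{i_\ell}\dotsm s_{i_{j+1}}\al^Y_{i_j}=d_j\de-\ga_j,\qquad \xi_j=q^{d_j}\xi(\ga_j).
\end{align*}
Then $d_j\ge1$ and $\ga_j\in R_+(Y)$ by \cite[Rem.~3.17]{OS}. A subset $J=\{j_1<\dotsm<j_r\}$ of $\{1,\dotsc,\ell\}$ defines an alcove path $p_J\in\BP(u;m_\la)$ by
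\begin{align*}
z_0=um_\la,\qquad z_k=z_{k-1}s_{\be_{j_k}},\qquad w_k=\dir(z_k),\qquad \wt(p_J)=\wt(z_r).
\end{align*}
The elements of $J$ are the folds. By \cite[proof of Prop.~4.3]{OS}, the fold $j_k$ is positive exactly when $w_k>w_{k-1}$.

Let $c_j=v_{\al^Y_{i_j}}^{-1}-v_{\al^Y_{i_j}}$ and $c_j'=v_{2\al^Y_{i_j}}^{-1}-v_{2\al^Y_{i_j}}$. For $w\in W_0$ and $w'=ws_{\ga_j}$ define the \emph{fold weight}
\begin{align}\label{E:f}
f_j(w,w')=\frac{v_{w'}}{v_w}\cdot\frac{1}{1-\xi_j^2}\cdot
\begin{cases}
c_j+c_j'\xi_j&\text{if $w'>w$}\\
c_j\xi_j^2+c_j'\xi_j&\text{if $w'<w$.}
\end{cases}
\end{align}
The ratios $v_{w'}/v_w$ telescope along a path, so \cite[Thm.~3.13]{OS} reads
\begin{align}\label{E:RY}
E_\la^u=\sum_{p_J\in\BP(u;m_\la)}X^{\wt(p_J)}\prod_{k=1}^r f_{j_k}(w_{k-1},w_k).
\end{align}

\subsection{Weighted lengths}
For $\ga\in R_+(Y)$ and $w<ws_\ga$, put
\begin{align*}
m(w,\ga)=\frac{v_{ws_\ga}}{v_w\,v_\ga},\qquad h(\ga)=\frac{\xi(\ga)}{v_\ga v_\ga'}.
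\end{align*}

\begin{lem}\label{L:length}
The element $m(w,\ga)$ is a monomial in the $t_i$ for $i\in I_0$. The element $h(\ga)/m(w,\ga)$ is such a monomial times $t_0^\varepsilon$. Here $\varepsilon=1$ if $Y=Q(B_n)$ and $\ga$ has the form $e_i+e_j$, and $\varepsilon=0$ otherwise.
\end{lem}
\begin{proof}
We use induction on the height of $\ga$. Both elements equal $1$ if $\ga$ is simple. Otherwise choose $j\in I_0$ with $p=\langle\al_j^\vee,\ga\rangle>0$, and set $\ga_1=s_j\ga$ and $w_1=ws_j$. Then $\ga_1$ is a positive root of smaller height, and $w_1\ga_1=w\ga>0$.

Let $\epsilon$ and $\epsilon'$ be the signs of the roots $w\al_j$ and $ws_\ga\al_j$. The second root is the first minus a positive multiple of $w\ga$, so $\epsilon'\le\epsilon$. Since $w_1s_{\ga_1}=ws_\ga s_j$, we have
\begin{align*}
m(w,\ga)=m(w_1,\ga_1)\,v_j^{\epsilon-\epsilon'},\qquad h(\ga)=h(\ga_1)\,(v_jv_j')^p.
\end{align*}
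The factor $v_j^{\epsilon-\epsilon'}$ is $1$ or $t_j$. If $j\notin S^Y$, then $(v_jv_j')^p=t_j^p$. If $j\in S^Y$, then $Y=Q(B_n)$, $\ga=e_i+e_n$, and $p=2$, so $(v_jv_j')^p=t_jt_0$. This last case occurs once in the reduction of a root $e_i+e_j$ and never in the reduction of another root.
\end{proof}

\subsection{Ram-Yip formula, integral version}
Fix $j$ and write $\ga=\ga_j$. Set $\zeta_j=q^{d_j}h(\ga)$, $A_j=v_\ga c_j$, and $B_j=v_\ga'c_j'$. By \eqref{E:dual},
\begin{align}\label{E:AB}
(A_j,B_j)=
\begin{cases}
(1-t_\ga,\ 1-t_\ga')&\text{if $i_j\ne0$}\\
(b_s-a_s,\ b_0-a_0)&\text{if $i_j=0\in S^Y$}\\
(b_s-a_s,\ b_s-a_s)&\text{if $i_j=0\notin S^Y$.}
\end{cases}
\end{align}

\begin{prop}\label{P:integral}
Let $w<w'=ws_\ga$ and $m=m(w,\ga)$. Then
\begin{align}\label{E:weights}
f_j(w,w')=m\,\frac{A_j+t_\ga B_j\zeta_j}{1-t_\ga t_\ga'\zeta_j^2},\qquad
f_j(w',w)=\frac{\zeta_j}{m}\,\frac{B_j+t_\ga'A_j\zeta_j}{1-t_\ga t_\ga'\zeta_j^2}.
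\end{align}
The denominator $1-t_\ga t_\ga'\zeta_j^2$ lies in $\Z[\PP]$, and so does its product with either fold weight.
\end{prop}
\begin{proof}
Substituting $\xi_j=v_\ga v_\ga'\zeta_j$ and $v_{w'}/v_w=v_\ga m$ in \eqref{E:f} gives \eqref{E:weights}. The elements $m$, $t_\ga$, $A_j$, $q(b_0-a_0)$, and $q^2t_0$ lie in $\Z[\PP]$.

We claim that $q^{d_j}t_0\in\Z[\PP]$ whenever $S^Y\ne\emptyset$, except possibly for the Koornwinder datum with $i_j=0$. Indeed, if $0\notin S^X$ then $qt_0=qa_0$. If $0\in S^X$, we have the Koornwinder datum, and $d_j$ is even for $i_j\ne0$.

Suppose $\ga$ is not conjugate to the simple root of a node in $S^Y$. Then $t_\ga'=t_\ga$ and $B_j=A_j$. Also $\zeta_j/m\in\Z[\PP]$, by Lemma \ref{L:length} and the claim.

Otherwise $t_\ga'=t_0$ and $\varepsilon=0$, so $\zeta_j/m\in q^{d_j}\Z[\PP]$. It then suffices to know that $q^{2d_j}t_0$ and $q^{d_j}B_j$ lie in $\Z[\PP]$. The first is clear. The second follows from the claim if $i_j\ne0$, and from $B_j=b_0-a_0$ if $i_j=0$.
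\end{proof}

\section{At $v\to0$}
We begin with the degenerations in which the elements of $\PP$ stay finite. Any subset of them may tend to zero.

\begin{thm}\label{T:finite}
If $\PP\subset\OO$, then every fold weight lies in $\OO$. Hence every $E_\la^u$ has a limit, obtained by replacing each fold weight in \eqref{E:RY} by its limit.
\end{thm}
\begin{proof}
The element $t_\ga t_\ga'\zeta_j^2$ lies in $\OO$ and in $q^{2d_j}\K$, with $d_j\ge1$. By \eqref{E:Gauss}, the denominator in \eqref{E:weights} is a unit of $\OO$. Now apply Proposition \ref{P:integral}.
\end{proof}

\subsection{Weighted quantum Bruhat graph}
For the rest of this section assume $\kappa=0$ and $\PP\subset\OO$. Let $L(w)=\ord v_w$. Define the directed graph $\QB_L$ with vertex set $W_0$ and an edge $w\xrightarrow{\ga}ws_\ga$, for $\ga\in R_+(Y)$, in each of the following cases:
\begin{itemize}
\item $ws_\ga>w$ and $L(ws_\ga)=L(w)+\ord v_\ga$ (a Bruhat edge);
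\item $ws_\ga<w$ and $L(ws_\ga)=L(w)+\ord v_\ga'-\ord\xi(\ga)$ (a quantum edge).
\end{itemize}
In the notation of \eqref{E:weights}, these conditions say that $\ord m=0$ and $\ord(\zeta_j/m)=0$ respectively. Let $\BPQ_L(u;m_\la)$ consist of the $p_J$ for which $w_0\to w_1\to\dotsm\to w_r$ is a path in $\QB_L$.

\begin{cor}\label{C:zero}
For all $u\in W_0$ and $\la\in X$,
\begin{align}\label{E:zero}
\lim E_\la^u=\sum_{p_J\in\BPQ_L(u;m_\la)}X^{\wt(p_J)}\prod_{k=1}^r\lim f_{j_k}(w_{k-1},w_k).
\end{align}
\end{cor}
\begin{proof}
Since $q$ is a unit, $A_j$, $B_j$, $t_\ga$, and $t'_\ga$ lie in $\OO$. Thus the two weights in \eqref{E:weights} lie in $m\OO$ and $(\zeta_j/m)\OO$. A step that is not an edge of $\QB_L$ therefore has limit zero.
\end{proof}

\begin{rem}
Suppose all $t_i$ have positive order. A monomial in the $t_i$ then has order zero only if it is empty. By Lemma \ref{L:length}, $\QB_L$ is the quantum Bruhat graph of \cite[\S4.1]{OS}, whatever the relative rates may be. New edges can appear only when some $t_i$ has a nonzero limit.
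\end{rem}

\begin{rem}
For dominant $\la$, the symmetric polynomial is $P_\la=\sum_uE_\la^u$, where $u$ runs over the shortest representatives of $W_0/(W_0)_\la$ \cite[\S3]{OS}. So our formulas compute its limits as well.
\end{rem}

\subsection{Positivity}
We denote a parameter and its limit by the same letter.

\begin{cor}\label{C:positive}
Suppose also that $v_iv_i'\to0$ for all $i\in I_0$. Then every coefficient of $\lim E_\la^u$ is a polynomial with nonnegative integer coefficients in
\begin{align*}
q,\qquad t_i,\qquad 1-t_i,\qquad b_i-a_i\qquad(i\in I).
\end{align*}
\end{cor}
\begin{proof}
The denominators in \eqref{E:weights} tend to $1$. The remaining factors have the stated form by Lemma \ref{L:length} and \eqref{E:AB}.
\end{proof}

For the Koornwinder datum put $A=b_n-a_n$ and $B=b_0-a_0$. The hypothesis says that $t_1,\dotsc,t_{n-1}$ and $t_0t_n$ tend to zero. This leaves $A$, $B$, and one of $t_0,t_n$ free. If both $t_0$ and $t_n$ tend to zero, \eqref{E:zero} becomes
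\begin{align}\label{E:ABformula}
\lim E_\la^u=\sum_{p_J\in\BPQ_L(u;m_\la)}X^{\wt(p_J)}\,A^{|J^+\cap J^0|}\,B^{|J^-\cap J^0|}\prod_{j\in J^-}q^{d_j}.
\end{align}
Here $J^\pm$ are the sets of positive and negative folds, and $J^0=\{j\in J\mid i_j=0\}$. The values $(A,B)=(1,1),(0,1),(1,0)$ give the formulas of \cite[\S4]{OS} for $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $A_{2n}^{(2)\dagger}$.

\begin{ex}
Take the Koornwinder datum with $n=2$, $u=\id$, and $\la=-e_1$, so that $m_\la=s_1s_2s_1s_0$. Let $t_1\to0$ and keep the other four parameters free. The paths in \eqref{E:zero} and their contributions are as follows.
\begin{equation*}
\begin{array}{|c|c||c|c||c|c|}\hline
J&\text{term}&J&\text{term}&J&\text{term}\\ \hline\hline
\emptyset&X^{-e_1}&12&(1-t_2)X^{e_2}&3&t_2X^{e_2}\\ \hline
1&X^{-e_2}&123&(1-t_2)X^{e_1}&13&t_2X^{e_1}\\ \hline
14&A&1234&q(1-t_2)B&134&qt_2B\\ \hline
\end{array}
\end{equation*}
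The three paths on the right use edges outside the ordinary quantum Bruhat graph. The sum is $X^{-e_1}+X^{-e_2}+X^{e_2}+X^{e_1}+A+qB$, which specializes to \cite[Ex.~4.5, 4.9, 4.12]{OS}.
\end{ex}

\section{At $v\to\infty$}
Inverting all parameters reverses each step of a path. Let $w_\circ$ be the longest element of $W_0$.

\begin{prop}\label{P:reverse}
For all $\la\in X$,
\begin{align}\label{E:reverse}
E_\la(X;q^{-1};v_\bullet^{-1})=\sum_{p_J\in\BP(\id;m_\la)}X^{\wt(p_J)}\prod_{k=1}^rf_{j_k}(w_k,w_{k-1})=w_\circ\big(E_\la^{w_\circ}\big).
\end{align}
\end{prop}
\begin{proof}
Inversion negates $c_j$ and $c_j'$, and it inverts $\xi_j$ and $v_w$. By \eqref{E:f}, it carries $f_j(w,w')$ to $f_j(w',w)$. This proves the first equality.

Left multiplication by $w_\circ$ reverses Bruhat order, and $v_{w_\circ w}=v_{w_\circ}/v_w$. Hence $f_j(w',w)=f_j(w_\circ w,w_\circ w')$. The second equality now follows from \eqref{E:RY}.
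\end{proof}

\begin{cor}\label{C:infinity}
If $\PP\subset\OO$, then $E_\la(X;q^{-1};v_\bullet^{-1})$ has a limit, computed fold by fold in \eqref{E:reverse}. If $\kappa=0$, only the $p_J$ for which $w_0\leftarrow w_1\leftarrow\dotsm\leftarrow w_r$ is a path in $\QB_L$ contribute. Under the hypotheses of Corollary \ref{C:positive}, the limit has the positivity property stated there.
\end{cor}
\begin{proof}
Combine Proposition \ref{P:reverse} with Theorem \ref{T:finite} and the proofs of Corollaries \ref{C:zero} and \ref{C:positive}.
\end{proof}

\section{At all other degenerations}
We now show that there are no further limits.

\begin{thm}\label{T:main}
For any double affine datum and any degeneration, the following are equivalent.
\begin{enumerate}
\item $E_\la$ has a limit for every $\la\in X$.
\item Either $\ord x\ge0$ for all $x\in\PP$, or $\ord x\le0$ for all $x\in\PP$.
\end{enumerate}
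In the first case of (2) the limit is given by Theorem \ref{T:finite}. In the second it is given by Corollary \ref{C:infinity}, applied to the inverted parameters.
\end{thm}

It remains to prove that (1) implies (2). We assume (1) throughout this section.

\subsection{The case $q^{\pm1}\to0$}
\begin{lem}\label{L:q}
Suppose $\kappa\ne0$, and let $\sigma=\pm1$ be its sign. Then $x^\sigma\in\OO$ for all $x\in\PP$.
\end{lem}
\begin{proof}
Write $\al_0^X=\de-\theta$. Fix a regular antidominant $\nu\in Q^Y$ with $(-\nu,\theta)\ge2$. The set $\Inv(t_{-\nu})$ consists of the roots $d\de+\be$ with $\be\in R_+(X)$ and $0\le d<(-\nu,\be)$. It contains the finite simple roots and the conjugate $\de+\theta$ of $\al_0^X$.

Expand $Y^\nu=T_{t_{-\nu}}^{-1}$ using \eqref{E:T}. The operators $T_i$ and $T_i^{-1}$ differ by a scalar, so
\begin{align*}
Y^\nu=\sum_{w\le t_\nu}g_w\,w,\qquad
g_{t_\nu}\in\K^\times\prod_{\al\in\Inv(t_{-\nu})}\frac{(1-a_\al X^\al)(1+b_\al X^\al)}{1-X^{2\al}}.
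\end{align*}
Here $a_\al,b_\al$ are the parameters of the orbit of $\al$. The denominator of each $g_w$ is a product of factors $1-X^{2\al}$. We expand the $g_w$ as Laurent series in the variables $X^{\sigma\al_i}$, $i\in I_0$.

The element $t_\nu$ is the shortest in $t_\nu W_0$. Hence every $w<t_\nu$ has the form $t_{\nu'}y$, where $y\in W_0$ and $\nu'-\nu$ is a nonzero sum of positive roots.

Let $\la=-N\sigma\sum_{\be\in R_+(X)}\be$ with $N\ge1$, and put $F_y=X^{-\la}\,y(E_\la)$. Each $F_y$ is a polynomial over $\OO$ in the $X^{\sigma\al_i}$, and $F_\id$ has constant term $1$. The eigenvalue equation for $Y^\nu$ becomes
\begin{align*}
\chi F_\id=g_{t_\nu}\,t_\nu(F_\id)+\sum_{w=t_{\nu'}y<t_\nu}q^{(\nu-\nu',\la)}\,g_w\,t_{\nu'}(F_y),
\end{align*}
where $\chi$ is independent of $N$.

As $N\to\infty$, the order of each $q^{(\nu-\nu',\la)}$ tends to $+\infty$. The order of any fixed coefficient of $g_w\,t_{\nu'}(F_y)$ stays bounded below. So the last sum tends to zero coefficientwise. The substitution $t_\nu$ multiplies each $X^{\sigma\al_i}$ by an element of $\OO$, so $t_\nu(F_\id)$ is a unit in the power series ring over $\OO$. Therefore $g_{t_\nu}/\chi$ is the coefficientwise limit of $F_\id/t_\nu(F_\id)$. In particular it is a power series over $\OO$ with constant term $1$.

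Clearing denominators, we find that
\begin{align*}
\prod_{\al\in\Inv(t_{-\nu})}(1-a_\al^\sigma X^{\sigma\al})(1+b_\al^\sigma X^{\sigma\al})
\end{align*}
has coefficients in $\OO$. Each factor has constant term $1$, so by Gauss's lemma each factor has coefficients in $\OO$. Taking $\al=\al_i$ and $\al=\de+\theta$ proves the lemma.
\end{proof}

\subsection{Fixed $q$: the parameters $t_i$}
From now on $\kappa=0$.

\begin{lem}\label{L:norm}
For every $\ga\in R(Y)$ we have $|\ord\xi(\ga)|\ge|\ord v_\ga|+|\ord v'_\ga|$.
\end{lem}
\begin{proof}
By unitriangularity the $E_\la$ form a basis of $\OO[X]$. Hence multiplication by a monomial has matrix entries in $\OO$ in this basis. We compute one of these entries.

Let $\mu\in Q^X$ and $\la\in X$ be antidominant, with $\la$ far from the walls compared to $\mu$. Then $E_{\la+\mu}=\psi_{t_\mu}E_\la$. By \cite[\S3.1]{OS}, $X^{-\mu}$ is a product of operators $(T_i^Y)^{\pm1}$ along a reduced word for $t_{-\mu}$. Apply this product to $E_{\la+\mu}$, replacing each factor by $\psi_i$ plus a scalar. A subword with product $w$ contributes a multiple of $E_{w(\la+\mu)}$. Since $\la$ is far from the walls, $w(\la+\mu)=\la$ holds only for the full word.

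The coefficient of $E_\la$ in $X^{-\mu}E_{\la+\mu}$ is therefore the eigenvalue of $\psi_{t_{-\mu}}\psi_{t_\mu}$ on $E_\la$. This is a product of expressions \eqref{E:square}, one for each $d\de-\ga\in\Inv(t_\mu)$. In each of them $y$ is $\xi(\ga)$ times a positive power of $q$. For such $y$ and any $a\in\K^\times$, \eqref{E:Gauss} gives
\begin{align*}
\ord\frac{(1-ay)(1-a^{-1}y)}{1-y^2}=\min\big(0,\ |\ord y|-|\ord a|\big).
\end{align*}
All factors thus have order at most zero. Their product lies in $\OO$, so each has order zero.

We may assume $\ga>0$. For $\mu$ far from the walls, $\Inv(t_\mu)$ contains a root $d\de-\ga$ conjugate to $\ga$. Its two factors in \eqref{E:square} give
\begin{align*}
|\ord\xi(\ga)|\ge|\ord v_\ga\pm\ord v'_\ga|
\end{align*}
for both signs, as required.
\end{proof}

\begin{lem}\label{L:signs}
The numbers $\ord t_i$ for $i\in I$ are all nonnegative or all nonpositive.
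\end{lem}
\begin{proof}
Let $\eta$ be the linear form with $\eta(\ga)=\ord\xi(\ga)$, and let $\eta^+$ be its dominant $W_0$-conjugate. For $i\in I_0$ put
\begin{align*}
x_i=\eta(\al_i^Y)=\ord v_i+\ord v_i',\qquad r_i=|\ord v_i|+|\ord v_i'|.
\end{align*}
Lemma \ref{L:norm} gives $\eta^+(\al_i^Y)\ge r_i$. The inner products $g_{ij}$ of the fundamental coweights are positive, because the root system is irreducible. Hence
\begin{align*}
\sum_{i,j}g_{ij}x_ix_j=\|\eta\|^2=\|\eta^+\|^2\ge\sum_{i,j}g_{ij}r_ir_j.
\end{align*}
Since $|x_i|\le r_i$, this forces $x_ix_j=r_ir_j$ for all $i,j$. So no two of the numbers $\ord v_i$ and $\ord v_i'$ have opposite signs. By \S\ref{SS:data}, $v_0$ occurs among the $v_i$ and $v_i'$.
\end{proof}

\subsection{Fixed $q$: the doubled nodes}
\begin{proof}[Proof of Theorem \ref{T:main}]
Lemma \ref{L:q} settles the case $\kappa\ne0$, so let $\kappa=0$. Invert all parameters if necessary. By Lemma \ref{L:signs} and Proposition \ref{P:reverse}, we may then assume that all $t_i$ lie in $\OO$, and that for some $u\in\{\id,w_\circ\}$ every $E_\la^u$ has a limit.

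We must show that $a_i,b_i\in\OO$ for $i\in S^X$. The elements $b_i$ and $-a_i$ are the roots of $x^2-(b_i-a_i)x-t_i$, so it is enough to prove $b_i-a_i\in\OO$.

The denominators in \eqref{E:weights} are polynomials in $q$ over $\OO\cap\K$ with constant term $1$. Hence every Taylor coefficient of $E_\la^u$ at $q=0$ has coefficients in $\OO$. We shall find $b_i-a_i$ among them. We may suppose $X=Q(B_n)$. Note that a negative fold $j$ has weight divisible by $q^{d_j}$.

\emph{The node $n$.} Choose $\la$ with $u\la=-e_n$. Then
\begin{align*}
m_\la=s_ns_{n-1}\dotsm s_1s_0\quad\text{if $u=\id$},\qquad
m_\la=s_{n-1}\dotsm s_1s_0\quad\text{if $u=w_\circ$.}
\end{align*}
A path has weight zero exactly when its last step is a fold. That fold is positive exactly when $xe_1<0$, where $x\in W_0$ is the endpoint of the path.

For $u=\id$, the element $x$ is the product of a subword of $s_n\dotsm s_1$, and $xe_1<0$ forces the full word. For $u=w_\circ$, a first fold before the last step is negative. So in both cases $J=\{\ell\}$ is the only path of weight zero that contributes at $q=0$. For this path $xe_1=-e_n$, so its step is $s_nx\to x$ and has $m=1$. By \eqref{E:weights} and \eqref{E:AB}, the coefficient of $q^0X^0$ in $E_\la^u$ is $b_n-a_n$.

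\emph{The node $0$.} Suppose $0\in S^X$. If $S^Y=\emptyset$, its parameters are those of a finite node. Otherwise we have the Koornwinder datum. Choose $\la$ with $u\la=e_1$. Then $m_\la=s_0$ if $u=\id$, and $m_\la=s_{e_1}s_0$ if $u=w_\circ$. In both cases $\be_\ell=\de-e_1$ and all other $d_j$ equal $2$.

The initial direction is $s_{e_1}$ or $w_\circ$ respectively, so the first fold of any path is negative. Modulo $q^2$, only $J=\emptyset$ and $J=\{\ell\}$ remain. For the latter, $m=v_{s_{e_1}}/v_n=h(e_1)$. Thus
\begin{align*}
E_\la^u\equiv X^{e_1}+q(b_0-a_0)\pmod{q^2},
\end{align*}
which completes the proof.
\end{proof}

\begin{rem}
Renormalizing by scalars does not produce further bases. Suppose that multiples $c_\la E_\la$ have linearly independent limits. Then each $c_\la$ lies in $\OO$. By unitriangularity, the product of the $c_\la$ over any finite order ideal is a unit. So each $c_\la$ is a unit, and Theorem \ref{T:main} applies.
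\end{rem}

\section{PBW degrees at $v=\infty$}\label{S:PBW}
This section is independent of the preceding ones. We take equal parameters and the untwisted affine root system of a complex simple Lie algebra $\fg=\fn^-\oplus\mathfrak{b}$.

\subsection{Weyl modules}
Let $\la$ be dominant, and put $E^\infty=w_\circ\big(E_{w_\circ\la}(X;q^{-1};\infty)\big)$. Let $M=\bigoplus_{d\ge0}M_d$ be the graded local Weyl module for $\fg[z]$, with highest weight vector $x$ of weight $\la$. Then $M_0$ is the irreducible module $V(\la)$. The PBW filtration $F_k\subset M$ is spanned by the products of at most $k$ elements of $\fn^-[z]$ applied to $x$.

Let $\mathbb{M}$ be the global Weyl module, $\mathbf{x}$ its generator, and $\mathcal{A}$ its highest weight algebra. Put
\begin{align*}
\mathbb{D}=U(\mathfrak{b}[z]\oplus z\fn^-[z])\,\mathbf{x}=U(z\fn^-[z])\,\mathcal{A}\,\mathbf{x}.
\end{align*}
We use the following result of \cite[Thm.~A]{FM}, \cite[Thm.~A]{FMO}, and \cite[Thm.~B]{Kato}. The module $\mathbb{D}$ is a graded free $\mathcal{A}$-module of rank $\dim M$, and a homogeneous basis of weight vectors has graded character $E^\infty$.

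\subsection{A filtration with character $E^\infty$}
The conjecture of \cite{CO} asserts \eqref{E:G} with $F$ in place of $G$.

\begin{thm}\label{T:PBW}
There is an increasing filtration $G_k$ of $M$, compatible with degree and weight, such that
\begin{enumerate}
\item $G_{-1}=0$, $x\in G_0$, and $\fn^-[z]\,G_k\subset G_{k+1}$;
\item $G_k\cap M_0=F_k\cap M_0$;
\item its twisted character is $E^\infty$, that is,
\begin{align}\label{E:G}
E^\infty=\sum_{k,d\ge0}q^{k+d}\,\ch\,(G_k/G_{k-1})_d.
\end{align}
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Phi_n\subset M$ be the span of the vectors
\begin{align}\label{E:Phi}
\big(f_1\otimes(z+1)^{n_1}\big)\dotsm\big(f_r\otimes(z+1)^{n_r}\big)\,x
\end{align}
with $f_j\in\fn^-$, $n_j\ge1$, and $\sum n_j\le n$.

The universal property of $\mathbb{M}$ gives a map $\mathbb{M}\to M$ that sends $\mathbf{x}$ to $x$ and intertwines $f\otimes p(z)$ with $f\otimes p(z+1)$. Under this map $\mathcal{A}$ acts through a character, and the part of $\mathbb{D}$ of degree at most $n$ maps onto $\Phi_n$. Since $z+1$ is invertible modulo any power of $z$, the union of the $\Phi_n$ is $M$. A homogeneous basis of $\mathbb{D}$ has $\dim M$ elements, so it maps to a basis of $M$. Its elements of degree at most $n$ map to a basis of $\Phi_n$. Therefore
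\begin{align*}
E^\infty=\sum_nq^n\,\ch(\Phi_n/\Phi_{n-1}).
\end{align*}

Define the degree $d$ part of $G_k$ to be the projection to $M_d$ of $\Phi_{k+d}\cap M_{\ge d}$. Then $\ch\,\Phi_n=\sum_d\ch(G_{n-d}\cap M_d)$, which gives (3).

We have $x\in G_0$, and $G_{-1}=0$ because $\Phi_n\subset M_{\le n}$. For $f\in\fn^-$, the operator $f\otimes z^j(z+1)$ sends $\Phi_{k+d}\cap M_{\ge d}$ into $\Phi_{k+d+j+1}\cap M_{\ge d+j}$. It acts on lowest components as $f\otimes z^j$. This proves (1), and hence $F_k\subset G_k$.

Finally, the projection of \eqref{E:Phi} to $M_0$ is $f_1\dotsm f_r\,x$, with $r\le n$. So $G_n\cap M_0\subset F_n$, which proves (2).
\end{proof}

We deduce the conjecture of Cherednik and Feigin \cite{CF}, including the types $E_6$, $E_7$, $E_8$, and $F_4$ left open there.

\begin{cor}
For $w\in W_0$, the coefficient of $X^{w\la}$ in $E^\infty$ is $q^k$, where $k$ is the PBW degree of the extremal vector of weight $w\la$ in $V(\la)$.
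\end{cor}
\begin{proof}
The $w\la$-weight space of $M$ is one-dimensional and lies in $M_0$. Apply parts (2) and (3) of Theorem \ref{T:PBW}.
\end{proof}

\begin{thebibliography}{vdBR}

\bibitem[BFP]{BFP} F. Brenti, S. Fomin, and A. Postnikov.
Mixed Bruhat operators and Yang-Baxter equations for Weyl groups.
\textit{Internat. Math. Res. Notices} 1999, no. 8, 419--441.

\bibitem[vdBR]{vdBR} F. J. van de Bult and E. M. Rains.
Limits of multivariate elliptic hypergeometric biorthogonal functions.
preprint, 2011.

\bibitem[Che]{Che} I. Cherednik.
Double affine Hecke algebras.
Cambridge University Press, Cambridge, 2005.

\bibitem[CF]{CF} I. Cherednik and E. Feigin.
Extremal part of the PBW-filtration and $E$-polynomials.
arXiv:1306.3146.

\bibitem[CO]{CO} I. Cherednik and D. Orr.
Nonsymmetric difference Whittaker functions.
\textit{Math. Z.} 279 (2015), 879--938.

\bibitem[CGR]{CGR} L. Colmenarejo, L. Gagnon, and A. Ram.
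Formulas for Koornwinder polynomials.
preprint, arXiv:2608.02810.

\bibitem[vD]{vD} J. F. van Diejen.
An asymptotic formula for the Koornwinder polynomials.
\textit{J. Comput. Appl. Math.} 178 (2005), 465--471.

\bibitem[vDE]{vDE} J. F. van Diejen and E. Emsiz.
Integrable boundary interactions for Ruijsenaars' difference Toda chain.
\textit{Comm. Math. Phys.} 337 (2015), 171--189.

\bibitem[FM]{FM} E. Feigin and I. Makedonskyi.
Generalized Weyl modules, alcove paths and Macdonald polynomials.
\textit{Selecta Math. (N.S.)} 23 (2017), 2863--2897.

\bibitem[FMO]{FMO} E. Feigin, I. Makedonskyi, and D. Orr.
Generalized Weyl modules and nonsymmetric $q$-Whittaker functions.
\textit{Adv. Math.} 330 (2018), 997--1033.

\bibitem[Ion]{Ion} B. Ion.
Standard bases for affine parabolic modules and nonsymmetric Macdonald polynomials.
\textit{J. Algebra} 319 (2008), 3480--3517.

\bibitem[Kato]{Kato} S. Kato.
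Demazure character formula for semi-infinite flag varieties.
\textit{Math. Ann.} 371 (2018), 1769--1801.

\bibitem[Len]{Len} C. Lenart.
From Macdonald polynomials to a charge statistic beyond type $A$.
\textit{J. Combin. Theory Ser. A} 119 (2012), 683--712.

\bibitem[OS]{OS} D. Orr and M. Shimozono.
Specializations of nonsymmetric Macdonald-Koornwinder polynomials.
\textit{J. Algebraic Combin.} 47 (2018), 91--127; arXiv:1310.0279.

\bibitem[RY]{RY} A. Ram and M. Yip.
A combinatorial formula for Macdonald polynomials.
\textit{Adv. Math.} 226 (2011), 309--331.

\bibitem[Ven]{Ven} V. Venkateswaran.
Symmetric and nonsymmetric Koornwinder polynomials in the $q\to0$ limit.
\textit{J. Algebraic Combin.} 42 (2015), 331--364.

\bibitem[YY]{YY} K. Yamaguchi and S. Yanagida.
Specializing Koornwinder polynomials to Macdonald polynomials of type $B,C,D$ and $BC$.
arXiv:2105.00936.

\end{thebibliography}
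\end{document}
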